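# Categorizing X(2370) as a radial excitation after the limits on its $K^*\bar K$, $\gamma\omega$ and $\gamma\phi$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absence of $X(2370)\to K^*\bar K$, $\gamma\omega$ and $\gamma\phi$ has been taken as evidence that $X(2370)$ is a flavor singlet with little quark content, and not a radial excitation of $\eta/\eta'$. We test this inference in the quark pair creation model on which it relies. We obtain the strong and radiative overlaps of an arbitrary radial excitation in closed form and count the nodes of the strong amplitude. For $X(2370)$ as a $5^1S_0$ meson we find the following. (1) All three limits are satisfied for every flavor mixing angle and every oscillator parameter $2.4\le R\le3.7$ GeV$^{-1}$. (2) For $4.3\le R\le10$ GeV$^{-1}$ no mixing angle satisfies the two radiative limits. This interval contains the fits with which the $5S$ assignment was proposed. (3) The exact $5S$ eigenfunction of a linear potential with the standard string tension satisfies both radiative limits for every mixing angle, and the $K^*\bar K$ limit around ideal mixing. The three missing decays therefore neither exclude a conventional meson nor establish a flavor singlet.

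## I. Introduction

The BESIII Collaboration has recently argued that the lightest pseudoscalar glueball is the dominant constituent of $X(2370)$ [1]. This resonance was discovered in $J/\psi\to\gamma\eta'\pi^+\pi^-$ [2] and has $J^{PC}=0^{-+}$ [3]. Its combined parameters are [4]

$$M=2359^{+13}_{-14}\ {\rm MeV},\qquad \Gamma_X=170^{+44}_{-29}\ {\rm MeV}.$$

Three null results are central to the argument. The decay into $K^*(892)\bar K$, which generalized $G$ parity forbids for a flavor singlet [5], is not seen. Neither are the decays into $\gamma\omega$ and $\gamma\phi$, which tag nonstrange and strange quarks.

The conventional assignment is due to Yu, Sun, Liu and Zhao [6], who categorized $X(2370)$ as the fourth radial excitation of $\eta$ or $\eta'$. They worked in the quark pair creation (QPC) model and borrowed the mixing angle of the ground states. Fitting the simple harmonic oscillator (SHO) parameter to the total width, they found $R\simeq5$ GeV$^{-1}$. Their $K^*\bar K$ width for $\eta'(5S)$ is $15.4\sim15.9$ MeV. From this work and a later flux-tube study [7], BESIII takes the expectation for a conventional meson to be $15\sim200$ MeV, against a limit of 2 MeV.

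Several objections have been raised. Ben, Yang and Zou stressed that a missing $K^*\bar K$ mode does not logically imply a singlet, and proposed a $\Sigma\bar\Sigma$ molecule [8]. In a study of hybrids, Lu noted that the null result cannot separate a flavor cancellation from a radial node [9]. Other singlet configurations were considered in Ref. [10], and the data were reexamined in Refs. [11,12].

Within the QPC model, a node suppression of $K^*\bar K$ was noticed for a $4S$ state in Ref. [13]. The work closest to ours is that of Xue *et al.* [14]. Their table for $X(2370)$ as a $5S$ state contains a $K^*\bar K$ width below 0.4 MeV at one SHO parameter point, and 5.2 MeV for ideal mixing with relativized wave functions. Such isolated values do not tell whether a small width requires tuning. We are also not aware of a calculation of the two radiative widths for the $5S$ assignment. Here we treat the three decays together and derive bounds that hold for all mixing angles on whole intervals of $R$.

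Section II states the assignment and the experimental conditions. The amplitudes are derived in Sec. III and applied to $X(2370)$ in Sec. IV. Section V contains the discussion.

## II. The categorizing scheme and the experimental conditions

The trajectory $M^2=M_0^2+(n-1)\mu^2$ with $\mu^2=1.39$ GeV$^2$ [6,15] puts $\eta(5S)$ near 2.4 GeV. We therefore write

$$|X(2370)\rangle=\cos\theta\,|\eta_q(5S)\rangle-\sin\theta\,|\eta_s(5S)\rangle, \tag{1}$$

where $\eta_q=(u\bar u+d\bar d)/\sqrt2$ and $\eta_s=s\bar s$. The angle is left free. Ideal mixing is $\theta=0$ and the flavor singlet is $\theta=-35.3^\circ$. The $\eta(5S)$ and $\eta'(5S)$ of Ref. [6] are $\theta=39.3^\circ$ and $-50.7^\circ$.

At 90% C.L., the product branching fractions for $J/\psi\to\gamma X$ followed by $X\to\gamma\omega$ and $X\to\gamma\phi$ are below $0.04\times10^{-6}$ and $0.11\times10^{-6}$, respectively [1]. BESIII converts its $K^*\bar K$ search into a width limit with the estimate $\mathcal B(J/\psi\to\gamma X)>10^{-3}$. Treating the radiative modes in the same way, with $\Gamma_X=170$ MeV, we have

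$$\Gamma(K^*\bar K)<2\ {\rm MeV},\qquad \Gamma(\gamma\omega)<6.8\ {\rm keV},\qquad \Gamma(\gamma\phi)<18.7\ {\rm keV}. \tag{2}$$

The first number is the one quoted in Ref. [1]. We impose it on the sum of all four charge states, which is its strictest reading.

## III. Strong and radiative decays

### A. Quark pair creation model and magnetic transitions

We normalize the QPC operator [16] as in Ref. [6]. Up to a phase, it creates a pair of given flavor and color, with momenta $\pm\mathbf k_3$, with the amplitude $\gamma\,\boldsymbol\sigma\cdot\mathbf k_3/\sqrt{8\pi}$.

Consider the decay into a vector meson $B$ and a pseudoscalar $C$ with momenta $\pm\mathbf P$. The color and spin overlaps are $1/\sqrt3$ and $1/\sqrt2$. One quark diagram thus gives $\mathcal M=\sqrt{8ME_BE_C}\,\gamma A/\sqrt{48\pi}$, with

$$A=\int d^3k\,\Psi_X(\mathbf k)\,\Psi_B(\mathbf k-h\mathbf P)\,\Psi_C(\mathbf k-h\mathbf P)\,(\mathbf P-\mathbf k)\cdot\hat{\mathbf P}. \tag{3}$$

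The $\eta_q$ component decays by creating $s\bar s$ with strength $\gamma_s$ and has $h_q=m_u/(m_u+m_s)$. The $\eta_s$ component creates a light pair with strength $\gamma$ and has $h_s=1-h_q$. Using $\Gamma=\pi^2P|\mathcal M|^2/M^2$ and adding the four charge states, we get

$$\Gamma(K^*\bar K)=\frac{2\pi}{3}\frac{PE_BE_C}{M}\left(\frac{\gamma_s}{\sqrt2}A_q\cos\theta+\gamma A_s\sin\theta\right)^2. \tag{4}$$

The relative sign is fixed by the decoupling of the singlet in the SU(3) limit.

For the radiative decays we use the M1 formula with recoil [17],

$$\Gamma(\gamma V)=\frac{4\alpha e_V^2E_\gamma^3}{m_*^2}\frac{E_V}{M}I_V^2,\qquad I_V=\int d^3k\,\Psi_X(\mathbf k)\,\Psi_V(\mathbf k-\mathbf Q),\qquad Q=\frac{E_\gamma}{2}. \tag{5}$$

Here $e_\omega=\frac16\cos\theta$, $e_\phi=\frac13\sin\theta$, and $m_*$ is the constituent mass that sets the quark magnetic moment.

### B. Overlaps for an arbitrary radial excitation

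General SHO overlaps are available as multiple sums [18]. Generating functions were used for oscillators of equal size in Ref. [19], and explicit polynomials for the lower excitations, also at equal size, are listed in Ref. [20]. We need a form for unequal sizes that is short enough to be bounded.

The $nS$ wave function, with $\nu=n-1$ nodes, is

$$\Psi_\nu(\mathbf k)=(-1)^\nu N_\nu\left(\frac{R^2}{\pi}\right)^{3/4}L_\nu^{1/2}(R^2k^2)\,e^{-R^2k^2/2},\qquad N_\nu^{-2}=L_\nu^{1/2}(0). \tag{6}$$

In Eqs. (3) and (5) it is integrated against a Gaussian $\exp[-R_c^2(\mathbf k-\mathbf Q)^2/2]$. For the strong decay $R_c^2=R_B^2+R_C^2$ and $Q=hP$. For the radiative decay $R_c=R_V$. We define

$$\xi=\frac{R^2-R_c^2}{R^2+R_c^2},\qquad \zeta=\frac{R_c^2Q^2}{4},\qquad u=\zeta(1-\xi^2),\qquad \mathcal E=(1-\xi^2)^{3/4}e^{-\zeta(1+\xi)}, \tag{7}$$

and the homogeneous polynomials

$$\Lambda_\nu^{a}(\xi,u)=\xi^\nu L_\nu^{a}(-u/\xi)=\sum_{j=0}^{\nu}\binom{\nu+a}{\nu-j}\frac{\xi^{\nu-j}u^j}{j!}, \tag{8}$$

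with $\Lambda_\nu^a=0$ for $\nu<0$. For any solid harmonic $\mathcal Y_{Lm}$ one then has

$$\int d^3k\,\Psi_\nu\,\mathcal Y_{Lm}(\mathbf k)\,e^{-R_c^2(\mathbf k-\mathbf Q)^2/2}
=\left(\frac{\pi}{R_c^2}\right)^{3/4}N_\nu\,\mathcal E\left(\frac{1-\xi}{2}\right)^{L}\mathcal Y_{Lm}(\mathbf Q)\sum_{i=0}^{L}\binom Li\Lambda_{\nu-i}^{L+1/2}. \tag{9}$$

To derive Eq. (9), multiply by $(-t)^\nu/N_\nu$ and sum over $\nu$. The Laguerre generating function turns the wave function into

$$(R^2/\pi)^{3/4}(1-t)^{-3/2}e^{-R_t^2k^2/2},\qquad R_t^2=R^2\,\frac{1+t}{1-t}.$$

Since $R_t^2+R_c^2=(R^2+R_c^2)(1+\xi t)/(1-t)$, the product of the two Gaussians is centered at $\mathbf Q(1-\xi)(1-t)/[2(1+\xi t)]$. The Gaussian average of a harmonic polynomial is its value at the center. The summed integral is therefore

$$\left(\frac{\pi}{R_c^2}\right)^{3/4}\mathcal E\left(\frac{1-\xi}{2}\right)^L\mathcal Y_{Lm}(\mathbf Q)\,(1-t)^L\;\frac{e^{-ut/(1+\xi t)}}{(1+\xi t)^{L+3/2}}.$$

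The last fraction equals $\sum_\nu(-t)^\nu\Lambda_\nu^{L+1/2}$, and comparing powers of $t$ gives Eq. (9).

Excited final mesons only multiply the Gaussian by a polynomial. This is a sum of terms $k^{2j}\mathcal Y_{Lm}$, and $k^2$ can be absorbed by the three-term recurrence of $\Psi_\nu$. Equation (9) thus determines the spatial integrals of all the two-body channels of Ref. [6], for every $n$.

For our three channels it gives

$$I_V=N_\nu\,\mathcal E\,\Lambda_\nu^{1/2},\qquad A=\left(\frac{R_BR_C}{\sqrt\pi R_c}\right)^{3/2}P\,N_\nu\,\mathcal E\,F, \tag{10}$$

$$F=(1-w)\Lambda_\nu^{3/2}-(\xi+w)\Lambda_{\nu-1}^{3/2},\qquad w=\tfrac12h(1-\xi), \tag{11}$$

where we used $\Lambda_\nu^{1/2}=\Lambda_\nu^{3/2}-\xi\Lambda_{\nu-1}^{3/2}$. For the $5S$ state, $N_4^2=128/315$ and

$$\begin{aligned}
\Lambda_4^{1/2}&=\tfrac{315}{128}\xi^4+\tfrac{105}{16}\xi^3u+\tfrac{63}{16}\xi^2u^2+\tfrac34\xi u^3+\tfrac1{24}u^4,\\
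\Lambda_4^{3/2}&=\tfrac{1155}{128}\xi^4+\tfrac{231}{16}\xi^3u+\tfrac{99}{16}\xi^2u^2+\tfrac{11}{12}\xi u^3+\tfrac1{24}u^4,\\
\Lambda_3^{3/2}&=\tfrac{105}{16}\xi^3+\tfrac{63}{8}\xi^2u+\tfrac94\xi u^2+\tfrac16u^3.
\end{aligned} \tag{12}$$

### C. Nodes of the strong amplitude

The amplitude changes character at $R=R_c$. *As a function of $P>0$, it has exactly $\nu$ nodes if $R<R_c$, and at most one if $R\ge R_c$.*

For $\xi<0$, put $y=u/|\xi|$, which is proportional to $P^2$. Then

$$\xi^{-\nu}F=(1-w)L_\nu^{3/2}(y)-(1+w/\xi)L_{\nu-1}^{3/2}(y).$$

This polynomial is orthogonal to all polynomials of degree at most $\nu-2$ with the weight $y^{3/2}e^{-y}$. It therefore changes sign at least $\nu-1$ times for $y>0$. Since $0<w<1$, its value at $y=0$,

$$L_{\nu-1}^{3/2}(0)\left[\frac{3(1-w)}{2\nu}+w\left(\frac1{|\xi|}-1\right)\right],$$

is positive, while its sign at large $y$ is $(-1)^\nu$. The number of sign changes has the parity of $\nu$, and so equals $\nu$.

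For $\xi>0$, the coefficient of $u^j$ in $F$ is a positive multiple of

$$(1-w)\xi-(\xi+w)\frac{\nu-j}{\nu+3/2}.$$

This increases with $j$, so Descartes' rule of signs allows at most one positive zero. At $\xi=0$ only two powers of $u$ survive, and the same conclusion holds.

For $K^*\bar K$ the inputs below give $R_c=3.81$ GeV$^{-1}$. The fits of Ref. [6] thus lie on the side where the amplitude has lost the oscillations of the $5S$ wave function.

## IV. Numerical result

We keep the inputs of Ref. [6]:

- $\gamma=6.3$ and $\gamma_s=\gamma/\sqrt3$;
- $m_u/m_s=220/419$ in $h_{q,s}$;
- $R_K=2.174$, $R_{K^*}=3.125$, $R_\omega=3.571$ and $R_\phi=2.778$ GeV$^{-1}$.

The masses of $X$, $K$, $K^*$, $\omega$ and $\phi$ are 2.359, 0.496, 0.894, 0.783 and 1.019 GeV. For $m_*$ we take the usual values, 0.33 GeV for $u,d$ and 0.50 GeV for $s$. All numbers below follow from the displayed formulas by elementary arithmetic, and $R$ is always in GeV$^{-1}$.

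These inputs give $P=0.93933$ GeV and

$$\zeta_q=0.37892,\qquad \zeta_s=1.37445,\qquad \zeta_\omega=0.87795,\qquad \zeta_\phi=0.44397.$$

The radiative widths are

$$\Gamma(\gamma\omega)=4.78\,I_\omega^2\cos^2\theta\ {\rm MeV},\qquad \Gamma(\gamma\phi)=6.80\,I_\phi^2\sin^2\theta\ {\rm MeV}. \tag{13}$$

Applying the Cauchy–Schwarz inequality to Eq. (4), we have for every $\theta$

$$\Gamma(K^*\bar K)\le\left[2782\,(\mathcal E_qF_q)^2+16687\,(\mathcal E_sF_s)^2\right]{\rm MeV}. \tag{14}$$

Two published values check the normalization. Reference [14] uses $M=2.3763$ GeV, a common size 2.5, $m_u/m_s=0.6$ and $\gamma=\gamma_s=8.77$. There Eqs. (4) and (10) give

$$(0.20\cos^2\theta+0.37\cos\theta\sin\theta+0.17\sin^2\theta)\ {\rm MeV},$$

and the published coefficients are 0.21, 0.36 and 0.16.

At the $\eta'(5S)$ point of Ref. [6], with $M=2.37$ GeV and $R=4.955$, we find 9.6 MeV. Reversing the relative sign in Eq. (4) gives 15.5 MeV, inside the range quoted there. The bound (14) does not depend on this sign.

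### 1. The interval $2.4\le R\le3.7$

For $K^*\bar K$ this interval lies within $0.028\le p\le0.432$, where $p=-\xi$. Equations (11) and (12) become

$$\begin{aligned}
F_s={}&-0.04193+0.03589p+2.2572p^2-6.4087p^3-0.4577p^4\\
&+7.9431p^5+0.5769p^6-2.3284p^7-0.6804p^8-0.0488p^9,\\
F_q={}&-0.00085+0.02169p-0.0352p^2-1.0911p^3+2.5305p^4\\
&+0.7645p^5-0.4492p^6-0.1186p^7-0.0079p^8-0.0001p^9.
\end{aligned} \tag{15}$$

We first bound $F_s$. Dropping negative terms,

$$\frac{d}{dp}\left(\frac{F_s'}{p}\right)<-19.22-3.66p+119.15p^2+13.85p^3-81.49p^4.$$

The right side is convex on $[0,0.432]$ and negative at both ends. Hence $F_s'$ changes sign at most once. The function $F_s$ rises through $-0.0393$, $-0.0330$ and $-0.0161$ at $p=0.028$, 0.06 and 0.12. It reaches its only maximum, 0.0152, near $p=0.28$, and falls to $-0.0219$ at $p=0.432$. The factor $\mathcal E_s$ increases with $p$, because $3p/[2(1-p^2)]<\zeta_s$.

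In $F_q$, the first three terms add up to a number between $-0.0009$ and $0.0025$. The rest has the form $p^3(cp-1.0911)$ with $2.53\le c\le2.77$, and lies between $-0.0093$ and $0.0086$. Thus $|F_q|<0.012$ throughout, and the same decomposition gives $|F_q|<0.002$ for $p\le0.06$. Also $\mathcal E_q<0.81$. Inserting these bounds in Eq. (14) gives Table I.

**Table I.** Upper bounds valid for every mixing angle.

| Range of $p$ | $\lvert F_s\rvert$ | $\mathcal E_s$ | $\lvert F_q\rvert$ | $\Gamma(K^*\bar K)$ (MeV) |
|---|---|---|---|---|
| 0.028–0.06 | 0.0394 | 0.275 | 0.002 | 1.97 |
| 0.06–0.12 | 0.0331 | 0.299 | 0.012 | 1.90 |
| 0.12–0.432 | 0.0220 | 0.393 | 0.012 | 1.52 |

For $\gamma\omega$ the interval lies within $-0.378\le\xi\le0.036$. When $\xi\le0$ we factorize

$$\Lambda_4^{1/2}=\frac{u^4}{24}\prod_{i=1}^4(1-y_iv),\qquad v=\frac{|\xi|}{u}\le0.503,$$

where $y_i=0.524,\ 2.157,\ 5.137,\ 10.182$ are the zeros of $L_4^{1/2}$. For $v\le0.196$ each factor has modulus at most one. For larger $v$, the first factor is bounded by 1, the product of the middle two by 0.21, and the last by 4.13. In both cases $|I_\omega|\le N_4\zeta_\omega^4/24<0.016$.

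When $\xi\ge0$ all terms are positive, and $I_\omega\le N_4e^{-\zeta_\omega}\Lambda_4^{1/2}(0.036,\zeta_\omega)<0.013$.

For $\gamma\phi$ the interval lies within $-0.146\le\xi\le0.280$. When $\xi\le0$, we have $|I_\phi|\le N_4\Lambda_4^{1/2}(0.146,\zeta_\phi)<0.025$.

When $\xi>0$, $I_V$ is a sum of five positive terms $T_j\propto\xi^j(1-\xi^2)^{19/4-j}e^{-\zeta\xi}$, with $j=0,\dots,4$. Their logarithmic derivatives are

$$D_j(\xi)=\frac j\xi-\frac{(19/2-2j)\,\xi}{1-\xi^2}-\zeta, \tag{16}$$

which increase with $j$ and decrease with $\xi$. Since $D_1(0.28)=0.85>0$, the terms with $j\ge1$ are largest at $R=3.7$, where they add up to 0.0473. The term $T_0$ never exceeds 0.0007. Thus $|I_\phi|\le0.048$.

Altogether, **for every $\theta$ and every $2.4\le R\le3.7$,**

$$\Gamma(K^*\bar K)<2\ {\rm MeV},\qquad \Gamma(\gamma\omega)<1.3\ {\rm keV},\qquad \Gamma(\gamma\phi)<15.7\ {\rm keV}. \tag{17}$$

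All the conditions (2) hold. No cancellation between $\eta_q$ and $\eta_s$ has been used, and $R$ need not be placed on a node.

### 2. The interval $4.3\le R\le10$

Here $\xi>0$ in both radiative channels. At $R=4.3$, Eq. (10) gives $I_\omega=0.0524$ and $I_\phi=0.1024$. We show that these are the minima on the interval.

Because $D_j$ is linear in $j$, we have $d\ln I_V/d\xi=D_{\bar j}$, where $\bar j=\sum_j jT_j/\sum_jT_j$. The ratios $T_{j+1}/T_j$ grow with $\xi$, and hence so does $\bar j$. At $R=4.3$ it exceeds 1.63 for $\omega$ and 2.84 for $\phi$. With these two values of $j$, Eq. (16) is still positive at $R=5.4$, where it equals 0.40 and 1.08. Both overlaps therefore increase on $4.3\le R\le5.4$.

Each $T_j$ is log-concave in $\xi$, so on $5.4\le R\le10$ it is at least the smaller of its two endpoint values. The terms $j=3,4$ alone give

$$I_\omega>0.048+0.009,\qquad I_\phi>0.050+0.065.$$

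Both sums exceed the values at $R=4.3$.

Thus, on the whole interval,

$$\Gamma(\gamma\omega)\ge13.1\cos^2\theta\ {\rm keV},\qquad \Gamma(\gamma\phi)\ge71\sin^2\theta\ {\rm keV}. \tag{18}$$

The limits (2) would require $\cos^2\theta<0.52$ and $\sin^2\theta<0.27$ at the same time. **No mixing angle is allowed for $4.3\le R\le10$.** This remains true if $\Gamma_X$ is raised to 214 MeV.

The interval contains both the tabulated value $R=4.348$ and the fitted values $R\simeq5$ of Ref. [6]. At $R=4.95$ the two coefficients in Eq. (18) become 53 and 164 keV. For every $\theta$, at least one limit is then exceeded by a factor of four or more.

### 3. The $5S$ state of the linear potential

To see whether the suppression is peculiar to the oscillator, we now take the initial state to be the exact eigenfunction of $H=\mathbf p^2/m_*+\sigma r$, with $\sqrt\sigma=0.44$ GeV. The final mesons and all other inputs are unchanged. The wave function is $\chi(r)/(\sqrt{4\pi}\,r)$, where

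$$\chi(r)=\frac{{\rm Ai}(r/\ell-a_5)}{\sqrt\ell\,{\rm Ai}'(-a_5)},\qquad a_5=7.94413,\qquad {\rm Ai}'(-a_5)=0.94734. \tag{19}$$

The length $\ell=(m_*\sigma)^{-1/3}$ is rounded to 2.50 GeV$^{-1}$ for $\eta_q$ and 2.18 GeV$^{-1}$ for $\eta_s$.

Fourier transformation and angular integration bring Eqs. (3) and (5) to the form $C\int_0^\infty\chi\kappa\,dr$, with

$$\kappa(r)=e^{-r^2/2R_c^2}\,(c_1\sin Qr-c_2\,r\cos Qr). \tag{20}$$

The constants are as follows.

- For $A$: $c_2=1/(QR_c^2)$, $c_1=(P-Q+c_2)/Q$ and $C=\sqrt{4\pi}\,(R_BR_C/\pi)^{3/2}R_c^{-3}$.
- For $I_V$: $c_2=0$, $c_1=1/Q$ and $C=\sqrt{4\pi}\,(\pi R_V^2)^{-3/4}$.

Put $r=\delta x$ with $\delta=0.4\,\ell$, and let $g(x)={\rm Ai}(0.4x-a_5)\,\kappa(\delta x)$. Each overlap equals $C'\int_0^\infty g\,dx$, where $C'=C\delta/[\sqrt\ell\,{\rm Ai}'(-a_5)]$. Table II gives the sums $S=\sum_{x=1}^{12}g(x)$.

**Table II.** Terms of the four overlap integrals, in GeV units.

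| $x$ | Ai | $\kappa_q$ | $\kappa_s$ | $\kappa_\omega$ | $\kappa_\phi$ |
|---|---|---|---|---|---|
| 1 | 0.3054 | 0.5918 | 0.2706 | 0.9180 | 0.8061 |
| 2 | 0.2794 | 1.0495 | 0.4758 | 1.4126 | 1.2708 |
| 3 | −0.0387 | 1.2857 | 0.5672 | 1.3390 | 1.2718 |
| 4 | −0.3221 | 1.2856 | 0.5295 | 0.8788 | 0.9428 |
| 5 | −0.3068 | 1.1020 | 0.3892 | 0.3539 | 0.5277 |
| 6 | −0.0204 | 0.8241 | 0.2050 | −0.0033 | 0.2090 |
| 7 | 0.2862 | 0.5398 | 0.0408 | −0.1415 | 0.0395 |
| 8 | 0.3752 | 0.3079 | −0.0618 | −0.1349 | −0.0181 |
| 9 | 0.1964 | 0.1502 | −0.0965 | −0.0796 | −0.0225 |
| 10 | −0.1139 | 0.0599 | −0.0839 | −0.0325 | −0.0130 |
| 11 | −0.3591 | 0.0171 | −0.0526 | −0.0081 | −0.0053 |
| 12 | −0.4117 | 0.0011 | −0.0239 | 0.0001 | −0.0016 |
| $S$ | | −0.0588 | −0.0927 | 0.1315 | 0.0863 |
| $C'$ | | 0.1364 | 0.1274 | 0.1486 | 0.2023 |

We now bound the difference between $S$ and the integral. The function $\kappa$ is odd, and both Ai and Ai$''$ vanish at $-a_5$. Hence $g(0)=g'(0)=g'''(0)=0$, and the Euler–Maclaurin formula gives

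$$\left|\int_0^\infty g\,dx-\sum_{x=1}^\infty g(x)\right|\le\frac{|g^{(5)}(0)|+\int_0^\infty|g^{(6)}|\,dx}{30240}. \tag{21}$$

The Taylor expansion at the origin gives $|g^{(5)}(0)|<0.3$.

For $z\ge-a_5$ one has $|{\rm Ai}(z)|<0.54$ and $|{\rm Ai}'(z)|<0.95$, and both decay rapidly for $z>a_5$ [21]. Repeated use of ${\rm Ai}''=z\,{\rm Ai}$ then gives $|{\rm Ai}^{(j)}|\le0.54\times2.9^j$ for $j\le6$.

For the Gaussian $G=e^{-x^2/2\lambda^2}$, with $\lambda=R_c/\delta$, the Cauchy–Schwarz inequality and the norms of the Hermite polynomials give

$$\int_0^\infty|G^{(j)}|\,dx\le\sqrt{\frac{\pi j!}{2}}\,\lambda^{1-j}.$$

Moreover $\sqrt{j!}\le1.84^j$ for $j\le7$, and $xG=-\lambda^2G'$. The Leibniz rule now yields

$$\int_0^\infty|g^{(6)}|\,dx\le0.54\sqrt{\frac\pi2}\,\lambda\,(c_1+1.84\,c_2R_c)\left(1.16+Q\delta+\frac{1.84}{\lambda}\right)^6.$$

In the order of Table II, the right side is below 606, 399, 523 and 452. The omitted terms $x\ge13$ are bounded by $0.54\,G\,(c_1^2+c_2^2r^2)^{1/2}$, and add up to less than 0.011, 0.019, 0.003 and 0.001. Rounding in the table contributes less than 0.002. In all four cases the integral therefore differs from $S$ by less than 0.035.

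It follows that

$$\Gamma(K^*\bar K)=\left[(0.70\pm0.42)\cos\theta+(2.52\pm0.96)\sin\theta\right]^2\ {\rm MeV}, \tag{22}$$

where the errors are the bounds just derived. For every $\theta$,

$$\Gamma(\gamma\omega)<3.0\ {\rm keV},\qquad \Gamma(\gamma\phi)<4.2\ {\rm keV}, \tag{23}$$

with central values $1.8\cos^2\theta$ and $2.1\sin^2\theta$ keV.

**All three limits are thus satisfied at least for $-28^\circ\le\theta\le4^\circ$.** This range contains ideal mixing, where the $K^*\bar K$ width is about 0.5 MeV and is bounded by 1.3 MeV. It also contains the angle $-0.1$ rad obtained from a nonet mass formula in Ref. [14]. For no angle does the $K^*\bar K$ width reach 14 MeV, so it never enters the range $15\sim200$ MeV assumed in Ref. [1].

The exact solution also tests the usual prescription of fixing $R$ by the root mean square radius. Equating $\langle r^2\rangle=\frac8{15}a_5^2\ell^2$ to the oscillator value $\frac{19}2R^2$ gives $R=4.71$ for $\eta_q$. Equation (10) then predicts $\Gamma(\gamma\omega)=35$ keV for ideal mixing, more than ten times the bound (23) on the state it is meant to represent. The radius is controlled by the outer lobe of the wave function, whereas the kernels (20) probe the inner lobes. Equation (18) therefore excludes the oscillator wave functions with large $R$, but it places no upper limit on the physical radius.

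## V. Discussion and conclusion

The assignment of $X(2370)$ as a $5S$ meson was originally supported by one mixing angle and a fitted size. The closed forms (9)–(11) remove the dependence on that angle and replace the fit by statements on intervals. The original fits are ruled out by the radiative limits, whatever the mixing. The assignment itself survives: every $5S$ oscillator state with $2.4\le R\le3.7$ GeV$^{-1}$ passes all three tests, and so does the ideally mixed $5S$ state of the linear potential. For $3.7<R<4.3$ GeV$^{-1}$, Eqs. (4), (10) and (13) decide each case.

The three suppressions have one origin. A wave function with four nodes is integrated against a smooth kernel built from ground states, and its inner lobes nearly cancel. This happens in $\eta_q$ and $\eta_s$ separately. An extrapolation from $\eta(1405)/\eta(1475)$ by phase space alone, also used in Ref. [1], omits this cancellation.

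Our bounds hold within the stated model and inputs, and three limitations should be noted. First, the M1 formula is nonrelativistic. A change of about 30% in its normalization would move the edges of the two intervals, while a factor of four would be needed to restore the fits of Ref. [6]. Second, Eq. (19) contains no Coulomb or spin–spin force. The relativized result of Ref. [14] shows that other wave functions can shift the $K^*\bar K$ width by several MeV. Third, a production rate above $10^{-3}$ would tighten the limits (2) in proportion. This would strengthen the exclusion and narrow the allowed regions.

We have not calculated the production rate or the three-pseudoscalar branching fractions, and we do not claim that $X(2370)$ must be a conventional meson. For the total width one may use the SHO point of Ref. [14], where $\xi=0$ in $I_V$ and Eq. (10) puts both radiative widths below 0.01 keV. The total width published there is

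$$(335.65\cos^2\theta-44.70\cos\theta\sin\theta+143.03\sin^2\theta)\ {\rm MeV}.$$

It was rejected against the early measurement of 83 MeV. It is still too large for ideal mixing, but at $\theta=60^\circ$ it equals 172 MeV, with a $K^*\bar K$ width of 0.33 MeV. The present total width and the three limits can thus be met together.

In conclusion, the missing $K^*\bar K$, $\gamma\omega$ and $\gamma\phi$ decays are compatible with a pure $q\bar q$ state that is far from a flavor singlet. The linear-potential widths in Eqs. (22) and (23) are, for ideal mixing, about a quarter of the present $K^*\bar K$ and $\gamma\omega$ limits, so searches an order of magnitude more sensitive would test them. The $K^*(1410)\bar K$ search proposed in Ref. [1] is complementary, since that mode is forbidden for a singlet but can exceed 20 MeV for a $5S$ meson [14].
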